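\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\init}{in}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\II}{{\mathscr I}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\h}{\mathrm{H}}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[ther]{Lemma}
\newtheorem{prop}[ther]{Proposition}

\begin{document}
\title{On the Castelnuovo-Mumford regularity of non-reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Giaimo's regularity bound for connected reduced curves to all
one-dimensional subschemes of projective space, in every characteristic.
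The new bound contains a correction term, which depends only on the general
points of the scheme and vanishes when it is generically planar. The
correction is necessary and sharp. In particular, the Eisenbud-Goto
inequality can fail when $\h^0(\OO_X)=\KK$, and the largest regularity of
such a curve of degree $d$ is asymptotic to $\frac14 d\log_2d$. In $\PP^3$
we determine the largest regularity exactly, for each degree and each value
of $h^0(\OO_X)$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\PP^n$ be projective space over an algebraically closed field $\KK$.
A coherent sheaf $F$ on $\PP^n$ is called $r$-regular if $\h^i(F(r-i))=0$
for all $i>0$. The regularity $\reg(X)$ of a closed subscheme $X$ is the
least $r$ for which $\II_X$ is $r$-regular. It bounds the degrees of the
equations of $X$ and of their syzygies.

The inequality conjectured by Eisenbud and Goto \cite{EG} reads, in
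dimension one,
\begin{equation}\label{EG}
\reg(X)\leq\deg(X)-\dim(\Span(X))+2.
\end{equation}
It was established for integral curves by Gruson, Lazarsfeld and Peskine
\cite{GLP}, and for connected reduced curves by Giaimo \cite{Gi}. In higher
dimension the conjecture is false \cite{MP}, already for surfaces
\cite{HK}. Here we remove both hypotheses from Giaimo's theorem.

The regularity of a non-reduced curve is not bounded in terms of its degree,
as double lines show. Double lines of large regularity have many global
functions, however, so one may hope that \eqref{EG} holds whenever $X$ is
connected in the strong sense that $\h^0(\OO_X)=\KK$. This is false. The
subscheme $X\subset\PP^3$ with ideal
\[
(y,z)^4+(x_0^6y^3+x_0^4x_1^2y^2z+x_0^2x_1^4yz^2+x_1^6z^3)
\]
is supported on a line $L$, and the powers of $\II_L$ filter $\OO_X$ with
quotients $\OO_L$, $\OO_L(-1)^2$, $\OO_L(-2)^3$, $\OO_L(-1)^3$. Thus
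$\deg(X)=9$ and $\h^0(\OO_X)=\KK$, but $\reg(X)\geq 9$.

The missing term is the following. For each one-dimensional component $C$ of
$X_{\mathrm{red}}$, let $\Gamma_C$ be the finite scheme cut on $X$ by a
general linear space of codimension $2$ through a general point of $C$. Put
\begin{gather*}
\lambda_k(X)=\max_C h^1(\II_{\Gamma_C}(k)),\qquad
\sigma(X)=\min\{k\geq1:\lambda_k(X)=0\},\\
\tau(X)=\sigma(X)-1+\sum_{k\geq2}\lambda_k(X).
\end{gather*}

\begin{main}
Every closed subscheme $X\subset\PP^n$ of dimension one satisfies
\begin{equation}\label{mainbound}
\reg(X)\leq\deg(X)-\dim(\Span(X))+h^0(\OO_X)+1+\tau(X).
\end{equation}
\end{main}

If $X$ is reduced, each $\Gamma_C$ is a reduced point and $\tau(X)=0$, so we
recover Giaimo's theorem. More generally, $\tau(X)=0$ if $X$ has embedding
dimension at most $2$ at its general points, or if it has multiplicity at
most $5$ along every component (Proposition \ref{tau}). For all these
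schemes, whatever their singularities, $\h^0(\OO_X)=\KK$ does imply
\eqref{EG}.

The term $\tau(X)$ is optimal. For every $n\geq3$, each value of
$(\sigma,\lambda_2,\lambda_3,\dots)$ that is possible for a curve with
irreducible support occurs for a curve with equality in \eqref{mainbound}.
We construct these curves in Section 3. In Section 4 we deduce how large the
regularity can be in a given degree $d$.
\begin{itemize}
\item For nondegenerate $X\subset\PP^3$ with $d\geq3$ and $h^0(\OO_X)=h$,
the largest regularity is exactly $d+h-2+\binom{\mu-1}{2}$, where $\mu$ is
the largest integer with $\mu(\mu+3)/2\leq d$.
\item For $X\subset\PP^n$ with $\h^0(\OO_X)=\KK$ and $n\geq 3$ fixed, the
largest regularity is at most $(n-1)d$, and is asymptotic to $(n-1)d$.
\item For $\h^0(\OO_X)=\KK$ and $n$ unrestricted, it is asymptotic to
$\frac14d\log_2d$.
\end{itemize}
For $n\geq4$ we do not determine the exact maximum in each degree.

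The closest earlier extension of Giaimo's theorem that we know is due to Niu
\cite[Theorem 2.10]{Ni}. He allows embedded and isolated points, but the
one-dimensional part must be reduced and connected. In another direction,
Noma \cite{No} sharpened \eqref{EG} for integral curves of positive genus.
For arbitrary $X$, Gotzmann's theorem \cite{Go} gives
$\reg(X)\leq\binom d2+\chi(\OO_X)$, and for locally Cohen-Macaulay curves
there are optimal bounds on $h^1(\II_X(k))$ in terms of degree and genus
\cite{MDP}, \cite{Na}. For fixed genus these bounds are quadratic in $d$.

Our proof starts from the method of generic projection and duality of
Pinkham \cite{Pi} and Lazarsfeld \cite{La}, as developed by Kwak \cite{Kw}
and Niu \cite{Ni}. That method needs a set of forms spanning every fiber of
the projection, so its bound gets worse at bad points of $X$. We use forms
that span only the general fibers. The remaining fibers are controlled by
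partial elimination ideals, a tool introduced by Green \cite{Gr2}; see also
\cite{CS}. The theorems of \cite{GLP} and \cite{Gi} are not used.

\section{Notation}

We keep the following conventions.
\begin{itemize}
\item The characteristic of $\KK$ is arbitrary, $n\geq2$, and $S$ is the
homogeneous coordinate ring of $\PP^n$. The saturated ideal of $X$ is $I_X$.
\item A \emph{curve} is any closed subscheme of $\PP^n$ of dimension one.
It is \emph{pure} if it has no embedded or isolated points. Its degree is
the leading coefficient of its Hilbert polynomial, and $\Span(X)$ is the
smallest linear space containing it as a subscheme.
\item $\Xi(X)=\deg(X)-\dim(\Span(X))+h^0(\OO_X)+1$. A general hyperplane
section shows that $h^0(\OO_X(1))\leq h^0(\OO_X)+\deg(X)$, so $\Xi(X)\geq2$.
\item Given a component $C$, the pairs $(p,\Lambda)$, with $p\in C$ and
$\Lambda\ni p$ a linear space of codimension $2$ such that $X\cap\Lambda$ is
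finite, form an irreducible variety. On it $h^1(\II_{X\cap\Lambda}(k))$ is
upper semicontinuous, being the fiber dimension of a coherent sheaf. Thus
$h^1(\II_{\Gamma_C}(k))$ is its minimum. The numbers $\lambda_k(X)$ do not
change if we remove embedded or isolated points, or enlarge the ambient
space.
\end{itemize}

\section{Proof of the Main Theorem}

We prove a more flexible statement, which is needed again in Section 4.

\begin{ther}\label{twisted}
Let $X\subset\PP^n$, $n\geq3$, be a pure curve of degree $d$, and let
$j\geq0$ satisfy $\h^0(\II_X(j+1))=0$. Put
\[
s=\max\{\sigma(X),j+1\},\qquad
c=d+h^1(\II_X(j))-\binom{n+j}{n-1}+\sum_{k\geq j+2}\lambda_k(X).
\]
Then $\reg(X)\leq c+s+1$.
\end{ther}

For $j=0$ we have $h^1(\II_X)=h^0(\OO_X)-1$, and the conclusion is
\eqref{mainbound}. A pure curve in a plane has regularity equal to its
degree and also satisfies \eqref{mainbound}. So the Main Theorem follows
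from Theorem \ref{twisted}, applied in $\Span(X)$, and the next lemma, which
refines \cite[Proposition 2.9]{Ni}.

\begin{lem}\label{points}
Let $X'\subset X$ be curves with $\II_{X'}/\II_X$ of finite length, and let
$t\geq0$. If $\reg(X')\leq\Xi(X')+t$, then $\reg(X)\leq\Xi(X)+t$.
\end{lem}
\begin{proof}
We may assume that the length is one, so that
$h^0(\OO_X)=h^0(\OO_{X'})+1$. The sheaves $\II_X(k)$ and $\II_{X'}(k)$ have
the same $\h^i$ for $i\geq2$. They also have the same $\h^1$ if
$\h^0(\II_{X'}(k))$ maps onto $\II_{X'}/\II_X$. This happens for
$k\geq\reg(X')$, whence $\reg(X)\leq\reg(X')+1$. That suffices if the spans
agree. If they differ, then $\Xi(X)=\Xi(X')\geq 2$ and the map is onto for
all $k\geq1$, so $\reg(X)\leq\max\{\reg(X'),2\}$.
\end{proof}

For the rest of this section $X,j,s,c$ are as in Theorem \ref{twisted}, and
$\lambda_k=\lambda_k(X)$. Choose general coordinates
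$z_1,\dots,z_{n-2},x_0,x_1,x_2$ on $\PP^n$. The $x_i$ define a finite map
$\pi\colon X\to\PP^2$, and we may take $\Gamma_C$ to be the fiber of $\pi$
through a general point of $C$. Put $F=\pi_*\OO_X$. For $k_0\gg0$ there is
an exact sequence on $\PP^2$
\[
0\to\cK\to P\to F\to0,\qquad P=\bigoplus_{\deg w\leq k_0}\OO(-\deg w),
\]
where $w$ runs over the monomials in the $z_i$. Since $X$ is pure, $\cK$ is
locally free, and $c_1(\cK)=c_1(P)-d$. For $k\leq k_0$ we have
$\h^0(P(k))=S_k$. Let $P_{\leq k}$ be the sum of the terms with
$\deg w\leq k$, and let $F_{\leq k}$ be its image in $F$.

We will filter $\cK$ and show that $\h^1$ of each quotient vanishes in
degree $c+s$. The first step of the filtration comes from the general
fibers.

\begin{lem}\label{summand}
There is a subsheaf $P_0$ with $P_{\leq j+1}\subset P_0\subset P_{\leq s}$
such that
\begin{enumerate}
\item $P/P_0$ is a sum of sheaves $\OO(-k)$ with $k\geq j+2$, and
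$P_{\leq s}/P_0$ is a sum of sheaves $\OO(-k)$ with $k\leq s$;
\item the cokernel $T$ of $P_0\to F$ has finite length;
\item $c_1(P_0(j+2))=\binom{n+j}{n-1}-\sum_{k\geq j+2}\lambda_k$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j+2\leq k\leq s$ choose $\lambda_{k-1}-\lambda_k$ general forms in
$S_k$, and let $P_0$ be generated by these and $P_{\leq j+1}$. For
$k\geq j+1$, exactly $\lambda_k$ of the chosen forms have degree greater
than $k$.

Each $\Gamma_C$ lies in an affine space with coordinates $z_i$. Taking $C$
with $h^1(\II_{\Gamma_C}(k-1))=\lambda_{k-1}$, we get
\[
\lambda_{k-1}-\lambda_k\leq
h^1(\II_{\Gamma_C}(k-1))-h^1(\II_{\Gamma_C}(k))\leq\dim\KK[z]_k.
\]
So the chosen forms are linearly independent modulo $(x_0,x_1,x_2)$, which
gives (1). It also gives (3), because
$\sum_{k\leq j+1}(j+2-k)\dim\KK[z]_k=\binom{n+j}{n-1}$.

The ring $\OO_{\Gamma_C}$ has a basis of polynomials of which
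$h^1(\II_{\Gamma_C}(k))\leq\lambda_k$ have degree greater than $k$, for
each $k$. Hence some choice of forms of the prescribed degrees spans
$\OO_{\Gamma_C}$ together with the polynomials of degree at most $j+1$. A
general choice does so for every $C$. By Nakayama's lemma, the support of
$T$ contains none of the curves $\pi(C)$. This proves (2).
\end{proof}

\begin{prop}\label{duality}
The sheaf $\cK_0=\cK\cap P_0$ is $(c+j+2)$-regular. Moreover $c\geq0$, and
there is a finite, possibly empty, scheme $\Delta\subset\PP^2$ such that
$\II_\Delta$ is $c$-regular and $T$ is a quotient of $\omega_\Delta$.
\end{prop}
\begin{proof}
We have $\h^0(\cK(j+1))=0$, and $h^1(\cK(j))$ equals
$\varepsilon=h^1(\II_X(j))$. By Serre duality there is an extension
\[
0\to\OO(-1)^{\varepsilon}\to E\to\cK(j+2)\to0
\]
whose connecting map $\h^1(\cK(j))\to\h^2(\OO(-3))^\varepsilon$ is
bijective. Then $\h^1(E(-2))=\h^0(E(-1))=0$, which says that the dual bundle
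$E^*$ is $0$-regular.

Put $Q=(P/P_0)(j+2)$. The cokernel of $E\to Q$ is isomorphic to $T$, and its
kernel $E_0$ satisfies $E_0/\OO(-1)^\varepsilon=\cK_0(j+2)$. Dualizing gives
an exact sequence
\[
0\to Q^*\to E^*\to G\to0,\qquad G^*=E_0,\quad
\mathscr{E}xt^1(G,\OO)\cong T.
\]
The sheaf $G$ is locally free off a finite set and has projective dimension
at most one, so it is torsion-free. It is $0$-regular because $E^*$ and
$Q^*$ are. Also $c_1(G)=d+\varepsilon-c_1(P_0(j+2))=c$. As $G$ is globally
generated, $c\geq0$.

Let $\rho+1$ be the rank of $G$. By a dimension count, $\rho$ general
sections of $G$ are independent off a finite set. The quotient $G/\OO^\rho$
is torsion-free: a subsheaf $M$ of finite length would lift to $G$, since
$\Ext^1(M,\OO)=0$. So we have an exact sequence
\[
0\to\OO^\rho\to G\to\II_\Delta(c)\to0
\]
with $\Delta$ finite, and $\II_\Delta$ is $c$-regular. Its dual is
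\[
0\to\OO(-c)\to E_0\to\OO^\rho\to\omega_\Delta\to T\to0.
\]
The kernel of $\OO^\rho\to\omega_\Delta$ contains
$\II_\Delta^{\oplus\rho}$ with finite colength, so it is $c$-regular.
Therefore $E_0$ is $c$-regular, and so is $\cK_0(j+2)$.
\end{proof}

We next describe the part of $\cK$ that involves monomials of degree greater
than $s$. Order the monomials in the $z_i$ by degree and then
lexicographically, and define $P_{\leq w}$, $P_{<w}$, $F_{\leq w}$, $F_{<w}$
in the evident way. Let $J_w\subset\KK[x_0,x_1,x_2]$ be the ideal of
coefficients of $w$ in those elements of $I_X$ that involve no $z$-monomial
larger than $w$. It defines a scheme $Z_w\subset\PP^2$, and
\begin{equation}\label{pieces}
\frac{\cK\cap P_{\leq w}}{\cK\cap P_{<w}}=\II_{Z_w}(-\deg w),\qquad
\frac{F_{\leq w}}{F_{<w}}=\OO_{Z_w}(-\deg w).
\end{equation}
If $w'$ divides $w$, then $Z_w\subset Z_{w'}$. The sheaves $\OO_{Z_w}$ with
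$s<\deg w\leq k_0$ are the successive quotients of a filtration of
$F/F_{\leq s}$, which is a quotient of $T$ and hence of $\omega_\Delta$. In
particular $Z_w\subset\Delta$ for these $w$.

We need the bound on $\reg(Z_w)$ to drop by one each time $\deg w$ goes up
by one. In characteristic zero this follows at once from Borel-fixedness.
In positive characteristic we also need two lemmas on finite subschemes of
the plane.

\begin{lem}\label{lengths}
Let $\Delta\subset\PP^2$ be finite with $\II_\Delta$ $r$-regular, and let
$M$ be a subquotient of $\omega_\Delta$.
\begin{enumerate}
\item We have $\len(M)\leq\binom{r+1}2$. If $g\neq0$ is a form of degree
$\delta\leq r$, then $\len(M/gM)\leq\delta r-\binom\delta2$.
\item Suppose that $g$ vanishes on a finite scheme $Z$, and that $M$ has a
filtration in which $m$ of the quotients surject onto $\OO_Z$. Then
$\len(M/g^mM)\geq m\deg(Z)$.
\end{enumerate}
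\end{lem}
\begin{proof}
Trivialize $\OO(1)$ near $\Delta$. The kernel and cokernel of $g$ on $M$
have the same length. This length is therefore unchanged by duality and
cannot increase on passing to a subquotient. Hence
$\len(M/gM)\leq\len(\OO_\Delta/g\OO_\Delta)$. Since forms of degree $r-1$
span $\OO_\Delta$, we get (1).

For a submodule $M'\subset M$ and forms $g,g'$ we have
\[
\len(gg'M)\leq\len(g'M')+\len(g(M/M')),
\]
because $gM\cap M'$ has colength $\len(g(M/M'))$ in $gM$. Equivalently, the
length of $M/gg'M$ is at least the sum of the lengths of $M'/g'M'$ and
$(M/M')/g(M/M')$. Applying this along the filtration, with the form $g$ for
the $m$ given quotients and the form $1$ for the others, proves (2).
\end{proof}

The second lemma is a form of a result of Ellia and Peskine \cite{EP}. We
recall the standard proof by vector bundles, to make clear that it works in
every characteristic.

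\begin{lem}\label{EP}
Let $Z'\subset\PP^2$ be finite with $\h^1(\II_{Z'}(v-1))\neq0$, where
$v\geq0$. Then there are a subscheme $Z\subset Z'$ and a real number $a$
such that
\[
1\leq a\leq(v+2)/2,\qquad\deg(Z)\geq a(v+2-a),
\]
and such that, if $a<(v+2)/2$, then $a$ is an integer and $Z$ lies on a
plane curve of degree $a$.
\end{lem}
\begin{proof}
Put $u=v+2$ and take $Z\subset Z'$ minimal with $\h^1(\II_Z(u-3))\neq0$. If
$\deg(Z)\geq u^2/4$, take $a=u/2$. Assume that $\deg(Z)<u^2/4$. Serre
duality gives a nonsplit extension $0\to\OO\to V\to\II_Z(u)\to0$. The double
dual of $V$ is a nonsplit extension of the same kind for a subscheme of $Z$,
so $V$ is locally free by minimality. By Riemann-Roch,
$\chi(V\otimes V^*)=4+u^2-4\deg(Z)>1$, so $V$ is not stable. Thus the least
integer $a$ with $\h^0(V(a-u))\neq0$ is at most $u/2$. A nonzero section of
$V(a-u)$ has finitely many zeros, so
$0\leq c_2(V(a-u))=\deg(Z)-a(u-a)$. As $a<u$, it maps to a nonzero section
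of $\II_Z(a)$.
\end{proof}

\begin{prop}\label{key}
If $s<\deg w\leq k_0$, then $\h^1(\II_{Z_w}(c+s-\deg w))=0$.
\end{prop}
\begin{proof}
For $Z_w\neq\emptyset$ let $v(w)\geq0$ be the least integer $v$ with
$\h^1(\II_{Z_w}(v))=0$. We must show that $v(w)+\deg w\leq c+s$. Let $w$ be
a counterexample of least degree, and write $v=v(w)$ and $\deg w=s+m$. Then
$v+m-1\geq c$, so Lemma \ref{lengths} applies to the subquotients of
$F/F_{\leq s}$ with
\[
r=v+m-1.
\]
Since $Z_w\subset\Delta$ we have $v\leq c-1$, and so $m\geq2$.

\smallskip
\textbf{Step 1:} \emph{The characteristic is positive, and if $m\geq v+2$
then every exponent in $w$ is at most $v$.}

Order the monomials of each degree in $S$ first by their $z$-parts, as
above, and then by their $x$-parts in reverse lexicographic order. Then
$\init(I_X)=\bigoplus_{w'} w'\init(J_{w'})$. The coordinates are general, so
this ideal is Borel-fixed \cite[Theorem 15.20]{Ei}: it is stable under
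adding to any variable a multiple of a larger one.

If $\deg w'>s$, the zero set of $\init(J_{w'})$ is finite and Borel-fixed,
so it lies in $\{x_0=x_1=0\}$. Forming a reverse lexicographic initial ideal
commutes with adding $x_2$ and with saturating by $x_2$
\cite[Proposition 15.12]{Ei}. Hence $Z_{w'}$ misses the line $x_2=0$ and has
ideal $J_{w'}:x_2^\infty$. Moreover, if
$\mathfrak a=\init(I_X):x_2^\infty$, the monomials $x_0^\alpha x_1^\beta$
with $w'x_0^\alpha x_1^\beta\notin\mathfrak a$ form a basis of the
coordinate ring of $Z_{w'}$ modulo $x_2$. Their largest degree is therefore
$v(w')$.

Choose $wx_0^\alpha x_1^\beta\notin\mathfrak a$ with $\alpha+\beta=v$. Let
$q=1$ in characteristic zero, and in characteristic $p$ let $q$ be the
largest power of $p$ dividing $\alpha+1$. Then $q\leq v+1$, and
$\binom{\alpha+q}{q}\neq0$ in $\KK$ by Lucas's theorem. Suppose that
$q\leq m-1$ and that $z_i^q$ divides $w$. The monomial ideal $\mathfrak a$
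is stable under $x_0\mapsto x_0+z_i$, so
\[
(w/z_i^q)\,x_0^{\alpha+q}x_1^\beta\notin\mathfrak a.
\]
Thus $v(w/z_i^q)\geq v+q$, and $w/z_i^q$ is a counterexample of smaller
degree. This is impossible, and both assertions follow.

\smallskip
\textbf{Step 2:} \emph{Every line meets $Z_w$ in length at most $v$.}

Suppose that the line $\ell=0$ meets $Z_w$ in length at least $v+1$, and let
$y$ be a point of the intersection. The fiber $B=F\otimes\KK(y)$ is an
algebra generated by the $z_i$. Let $B_k$ be the image of $F_{\leq k}$ in
$B$, that is, the span of the polynomials of degree at most $k$. These
spaces increase strictly until they reach $B$. Since $y\in Z_w$, the stalks
of $F_{\leq s+m-1}$ and $F$ at $y$ differ, so $B_{s+m-1}\neq B$ by
Nakayama's lemma. Hence $\dim(B_{s+m-1}/B_s)\geq m-1$.

Put $M=F_{\leq w}/F_{\leq s}$. The natural map $M/\ell M\to B/B_s$ shows
that the image of $F_{<w}$ in $M/\ell M$ has length at least $m-1$. The
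quotient by this image is $\OO_{Z_w}/\ell\OO_{Z_w}$. So
$\len(M/\ell M)\geq v+m>r$, contrary to Lemma \ref{lengths}.

\smallskip
Step 2 implies $v\geq2$, since for $v\leq1$ the scheme $Z_w$ has a subscheme
of length $v+1$, and this lies on a line. Apply Lemma \ref{EP} to $Z_w$. By
Step 2 again, the resulting $Z$ and $a$ satisfy $2\leq a\leq(v+2)/2$. Recall
that $Z\subset Z_{w'}$ for every divisor $w'$ of $w$. Put $M=F/F_{\leq s}$.

\smallskip
\textbf{Step 3:} \emph{The case $m\leq v+1$ is impossible.}

The monomial $w$ has divisors of degrees $s+1,\dots,s+m$, so $m$ of the
quotients in the filtration of $M$ surject onto $\OO_Z$. Suppose first that
$ma<v+m$. Then $a<(v+2)/2$, so $Z$ lies on a curve $g=0$ of degree $a$.
Lemma \ref{lengths}, applied to $g^m$, gives
\[
ma(v+2-a)\leq ma\Bigl(v+m-1-\frac{ma-1}2\Bigr).
\]
This says $a(m-2)\leq2m-5$, which is false for $a\geq2$. If instead
$ma\geq v+m$, then $1+v/m\leq a\leq(v+2)/2$, and
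\[
\binom{v+m}2\geq\len(M)\geq ma(v+2-a)\geq(v+m)\Bigl(v+1-\frac vm\Bigr).
\]
This says $v(m-2)\leq m(m-3)$, which is false for $v\geq m-1$.

\smallskip
\textbf{Step 4:} \emph{The case $m\geq v+2$ is impossible.}

Choose a divisor $\prod z_i^{e_i}$ of $w$ of degree $m-1$. By Step 1, all
$e_i\leq v$. So the number of its divisors is
\[
\prod_i(1+e_i)\geq m+\sum_{i<k}e_ie_k\geq m+\tfrac12(m-1)(m-1-v).
\]
Dividing $w$ by each of them gives as many divisors of $w$ of degree greater
than $s$. Since $\deg(Z)\geq2v$, we get
\[
\len(M)\geq2mv+v(m-1)(m-1-v)\geq2mv+(m-v)^2>\binom{v+m}2,
\]
where we used $v\geq2$ and $m-v\geq2$. This contradicts Lemma \ref{lengths}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Filter $\cK$ by $\cK_0$, by $\cK\cap P_{\leq s}$, and by the
$\cK\cap P_{\leq w}$ with $\deg w>s$. We have $\h^1(\cK_0(c+s))=0$ by
Proposition \ref{duality}, since $s\geq j+1$. The next quotient is the
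kernel of $P_{\leq s}/P_0\to T$. It contains
$\II_\Delta\cdot(P_{\leq s}/P_0)$ with finite colength, so it is
$(c+s)$-regular. The other quotients are covered by \eqref{pieces} and
Proposition \ref{key}. Hence $\h^1(\cK(c+s))=0$. It follows that
$S_{c+s}\to\h^0(\OO_X(c+s))$ is onto, that is, $\h^1(\II_X(c+s))=0$.

Proposition \ref{duality} also gives $\h^2(\cK_0(c+s-1))=0$, so
$\h^1((P_0/\cK_0)(c+s-1))=0$. As $P_0/\cK_0$ has finite colength in $F$, we
obtain
\[
\h^2(\II_X(c+s-1))=\h^1(F(c+s-1))=0.
\]
The required vanishing of $\h^i$ for $i\geq3$ is automatic. Thus $\II_X$ is
$(c+s+1)$-regular.
\end{proof}

\section{Curves of Maximal Regularity: Examples}

All our lower bounds come from one observation.

\begin{lem}\label{lower}
If $L$ is a line and there is a nonzero map $\II_X\to\OO_L(-N)$, then
$\reg(X)\geq N$.
\end{lem}
\begin{proof}
The sheaf $\II_X(N-1)$ is not globally generated.
\end{proof}

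To produce such a map we divide the structure sheaf of a multiple line by a
very negative line bundle, as is done for double lines and in
\cite[Example 2.12]{Ni}. The point here is to make it as negative as
possible without creating global functions.

\begin{proof}[Construction]
Let $n\geq3$. Use coordinates $x_0,x_1,y_1,\dots,y_{n-3},z,z'$, and let $L$
be the line on which the last $n-1$ of them vanish. Let $W$ be a finite set
of monomials in the $y_i$ and $z$ that contains these variables, and is
closed under taking divisors and under replacing a factor $y_i$ by $z$. For
$u\in W$ not divisible by $z$, let $r_u$ be the largest integer with
$uz^{r_u}\in W$.

Let $R$ be the quotient of $\KK[y,z,z']$ by the monomials other than the
$uz^az'^b$ with $a+b\leq r_u$, and put $X^+=\Proj R[x_0,x_1]$. Let $\Sigma$
be the set of monomials $uz^az'^b$ with $a+b=r_u$. These lie in the socle of
$R$, since $uy_iz^{r_u}\in W$ would imply $uz^{r_u+1}\in W$. So they
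generate an ideal $\bigoplus_{\gamma\in\Sigma}\OO_L(-\deg\gamma)$ of
$\OO_{X^+}$. Choose nonzero, pairwise coprime forms
$g_\gamma\in\KK[x_0,x_1]$ of degree $\deg\gamma-1$. They define a map
\[
\bigoplus_{\gamma\in\Sigma}\OO_L(-\deg\gamma)\to\OO_L(-1)^{\Sigma}\to
\OO_L(-1)^{\Sigma}/\text{diagonal}.
\]
This is onto, because at most one $g_\gamma$ vanishes at any point. Its
kernel is $\OO_L(-N)$, generated by
\[
f=\sum_{\gamma\in\Sigma}\gamma\prod_{\gamma'\neq\gamma}g_{\gamma'},
\qquad N=\deg f=1+\sum_{\gamma\in\Sigma}(\deg\gamma-1).
\]

Let $X_W\subset X^+$ be defined by $f$. Under the projection to $L$, the
sheaf $\OO_{X_W}$ is the sum of $\OO_L$ and line bundles of negative degree.
So $X_W$ is a pure curve with $h^0(\OO_{X_W})=1$, of degree
$d=\dim_\KK R-1$. Its ideal sheaf maps onto
$\II_{X_W}/\II_{X^+}=\OO_L(-N)$, so $\reg(X_W)\geq N$, and $X_W$ is
nondegenerate if $N\geq2$. Finally,
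\begin{gather*}
N-1=\sum_u(r_u+1)(\deg u+r_u-1),\qquad
d+1=\sum_u(r_u+1)\Bigl(\frac{r_u}2+1\Bigr),\\
\sum_{w\in W}(\deg w-2)=\sum_u(r_u+1)\Bigl(\deg u+\frac{r_u}2-2\Bigr).
\end{gather*}
The first expression is the sum of the other two. The monomials of degree
at most one contribute $-n$ to the last, so
\begin{equation}\label{N}
N=d-n+2+\sum_{w\in W,\ \deg w\geq2}(\deg w-2).\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{sharp}
Suppose that $W=W_0\cup\{z^{s+1}\}$, where $s\geq1$ and the monomials in
$W_0$ have degree at most $s$. Then $X_W$ gives equality in the Main
Theorem. Moreover $\sigma(X_W)=s$, and
$\lambda_k(X_W)=\#\{w\in W_0:\deg w>k\}$ for $k\geq2$.
\end{prop}
\begin{proof}
Choose $p\in L$ at which no $g_\gamma$ vanishes. Let $\Lambda$ be defined by
$z'$ and the linear form in $x_0,x_1$ vanishing at $p$. The restriction of
$f$ to $X^+\cap\Lambda$ is a socle element in which $z^{s+1}$ occurs, so
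$W_0$ is a basis of $\OO_{X_W\cap\Lambda}$. By semicontinuity,
$\sigma(X_W)$ and the $\lambda_k(X_W)$ are at most the stated values. Hence
$\tau(X_W)$ is at most the sum in \eqref{N}, and
\[
N\leq\reg(X_W)\leq d-n+2+\tau(X_W)\leq N.
\]
All of these inequalities must be equalities.
\end{proof}

Now let $\Gamma\subset\PP^{n-2}$ be any finite scheme. In each degree take
the lexicographically smallest monomials in $y_1>\dots>y_{n-3}>z$, as many
as the first difference of the Hilbert function of $\Gamma$ prescribes, and
add any missing variables. By Macaulay's theorem this set is closed under
taking divisors, so it can serve as $W_0$, with $s$ its largest degree. This
proves the sharpness claimed in the introduction.

We write $X_{n,\mu}$ for the curve $X_W$ obtained when $W$ consists of all
monomials of degree at most $\mu$, where $\mu\geq1$. It is defined by
$I_L^{\mu+1}+(f)$. With $M=n-1+\mu$, its invariants are
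\begin{equation}\label{full}
\deg(X_{n,\mu})=\binom M\mu-1,\qquad
N=1+\frac{(\mu-1)(M-\mu)}{M}\binom M\mu.
\end{equation}

\section{Curves of Maximal Regularity: Bounds in Terms of the Degree}

We begin with space curves, where the answer is exact.

\begin{ther}\label{P3}
Let $d\geq3$ and $h\geq1$, and let $\mu$ be the largest integer with
$\mu(\mu+3)/2\leq d$. The largest regularity of a nondegenerate curve
$X\subset\PP^3$ with $\deg(X)=d$ and $h^0(\OO_X)=h$ is
\[
d+h-2+\binom{\mu-1}2.
\]
\end{ther}
\begin{proof}
The scheme $\Gamma_C$ lies on a line, and its length is the order of $\II_X$
at a general point of $C$. Choose $C$ for which this order $\nu$ is largest.
Then $\lambda_k(X)=\max\{\nu-1-k,0\}$ and $\tau(X)=\binom{\nu-1}2$. If
$\nu\leq\mu$, the Main Theorem gives the upper bound.

Suppose that $\nu\geq\mu+1$. A general plane section of $X$ contains
$\deg(C)$ fat points of multiplicity $\nu$, so
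\[
\deg(C)\binom{\nu+1}2\leq d\leq\binom{\mu+2}2+\mu.
\]
Thus $\nu=\mu+1$, the component $C$ is a line $L$, and
$\II_X\subset\II_L^{\mu+1}$. In particular the pure part of $X$ is
nondegenerate, and by Lemma \ref{points} we may assume that $X$ is pure. The
sheaf $\mathscr N=\II_L^{\mu+1}/\II_X$ has multiplicity
$b=d-\binom{\mu+2}2\leq\mu$, and $h^0(\mathscr N)\leq h-1$. No twist of
$\II_L^{\mu+1}$ has nonzero $\h^1$, so
\[
h^1(\II_X(\mu-1))\leq h^0(\mathscr N(\mu-1))\leq h-1+(\mu-1)b.
\]
Apply Theorem \ref{twisted} with $j=\mu-1$. Then $s=\mu$ and
$c\leq\mu b+h-1$. Since $(\mu-1)(\mu-b)\geq0$, we get
\[
\reg(X)\leq\mu b+\mu+h\leq\mu^2+b+h=d+h-2+\binom{\mu-1}2.
\]

For the lower bound, start with $X_{3,\mu}$. It has degree
$d_0=\mu(\mu+3)/2$, and $N=\mu^2=d_0-1+\binom{\mu-1}2$. Let $X'$ be its
union with $d-d_0$ general lines $L_i$ through distinct points $p_i\in L$.
Then $X'$ is nondegenerate of degree $d$, and $h^0(\OO_{X'})=1$. Near $p_i$,
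a section of $\II_{X'}$ has the form $gf$ modulo $\II_L^{\mu+1}$. On $L_i$
the form $f$ vanishes to order exactly $\mu$ at $p_i$, so $g(p_i)=0$. Hence
the image of $\II_{X'}$ in $\OO_L(-N)$ is $\OO_L(-N')$ for some
$N'\geq N+d-d_0$.

Finally, let $D\subset L$ be an effective divisor of degree $h-1$, and let
$\II_X$ be the kernel of $\II_{X'}\to\OO_L(-N')\to\OO_D$. Then
$h^0(\OO_X)=h$, and Lemma \ref{lower} gives $\reg(X)\geq N'+h-1$, as
required.
\end{proof}

To estimate $\tau(X)$ in higher codimension we use Green's hyperplane
restriction theorem \cite{Gr1}, \cite[Theorem 4.2.12]{BH}. Given $i\geq1$,
write an integer $H\geq0$ as $\sum_{t=1}^i\binom{k_t}t$ with
$k_i>\dots>k_1\geq0$, and put $H_{\langle i\rangle}=\sum_t\binom{k_t-1}t$,
where $\binom kt=0$ for $k<t$. The theorem says that if $A$ is a standard
graded $\KK$-algebra and $\ell$ is a general linear form, then
$\dim(A/\ell A)_i\leq(\dim A_i)_{\langle i\rangle}$. We need only the
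following known consequence.

\begin{lem}\label{green}
If $m\geq 0$ and $\dim A_i\leq\binom{m+i}i$, then
$\dim(A/\ell A)_i\leq\frac m{m+i}\dim A_i$.
\end{lem}
\begin{proof}
We show by induction on $i$ that $H\leq\binom{m+i}i$ implies
$H_{\langle i\rangle}\leq\frac m{m+i}H$. We may take $m$ minimal. The claim
is clear if $i=1$, if $H=0$, or if $H=\binom{m+i}i$. Otherwise put
$k=m+i-1$ and write $H=\binom ki+H'$ with $0\leq H'<\binom k{i-1}$. Then
\[
H_{\langle i\rangle}\leq\binom{k-1}i+\frac mkH'
\leq\frac m{k+1}\left(\binom ki+H'\right).
\]
The first inequality is the inductive hypothesis. The second is linear in
$H'$ and holds at both $H'=0$ and $H'=\binom k{i-1}$.
\end{proof}

\begin{prop}\label{tau}
Let $X$ be a curve of degree $d$.
\begin{enumerate}
\item If $e\geq2$ and $X$ has embedding dimension at most $e$ outside a
finite set, then $\tau(X)\leq(e-2)d$.
\item If $X$ has multiplicity at most $5$ along each one-dimensional
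component, then $\tau(X)=0$.
\item As $d\to\infty$ we have $\tau(X)\leq(\frac14+o(1))\,d\log_2d$,
uniformly in $X$ and $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Pi$ be a general hyperplane. For each $C$ choose $p\in C\cap\Pi$, and
let $A_C$ be the associated graded ring of $\OO_{X\cap\Pi,p}$. Its length is
the multiplicity of $X$ along $C$, so $\sum_C\dim_\KK A_C\leq d$. Cut $\Pi$
by a general linear form $\ell$ vanishing at $p$. Polynomials of degree at
most $k$ span the resulting local ring modulo the $(k+1)$-st power of its
maximal ideal. So by semicontinuity
\[
h^1(\II_{\Gamma_C}(k))\leq\sum_{i>k}\dim(A_C/\ell A_C)_i.
\]
The left side decreases strictly with $k\geq 0$ until it vanishes, so
$\sigma(X)-1\leq\lambda_1(X)$. Therefore
\begin{equation}\label{tausum}
\tau(X)\leq\sum_{k\geq1}\lambda_k(X)
\leq\sum_C\sum_{i\geq2}(i-1)\dim(A_C/\ell A_C)_i.
\end{equation}

In (1), $A_C$ has at most $e-1$ generators, and we apply Lemma \ref{green}
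with $m=e-2$. In (2), $\dim(A_C)_2\leq2$, and the lemma with $m=1$ gives
$(A_C/\ell A_C)_2=0$.

For (3), fix $C$ and $i$, and let $m$ be minimal in Lemma \ref{green}. By
\eqref{tausum} it is enough to show that
$im/(m+i)\leq(\frac14+o(1))\log_2d$. We may assume $m\geq2$. Put $M=m+i-1$,
$x=i/M$ and $t=Mx(1-x)$, so that $im/(m+i)\leq t+1$. The binary entropy
function $\eta$ satisfies $\eta(x)\geq4x(1-x)$. The standard lower bound for
binomial coefficients \cite[Chapter 10, Lemma 7]{MS} now gives
\[
d>\binom Mi\geq\frac{2^{M\eta(x)}}{\sqrt{8Mx(1-x)}}\geq
\frac{2^{4t}}{\sqrt{8t}}.
\]
Hence $t\leq(\frac14+o(1))\log_2d$.
\end{proof}

\begin{ther}\label{asymptotic}
Let $R(d,n)$ be the largest regularity of a curve $X\subset\PP^n$ of degree
$d$ with $\h^0(\OO_X)=\KK$, and let $R(d)=\max_nR(d,n)$. For every $n\geq3$
we have $R(d,n)\leq(n-1)d$, and
\[
\lim_{d\to\infty}\frac{R(d,n)}d=n-1,\qquad
\lim_{d\to\infty}\frac{R(d)}{d\log_2d}=\frac14.
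\]
\end{ther}
\begin{proof}
The upper bounds follow from the Main Theorem and Proposition \ref{tau}.

Adding to $X_{n,\mu}$ further lines that meet $L$ preserves both the
condition $\h^0(\OO_X)=\KK$ and the hypothesis of Lemma \ref{lower}. So
$R(d,n)\geq N$, with $N$ as in \eqref{full}, whenever $\binom M\mu\leq d$.
For fixed $n$, take the largest such $\mu$. As $d\to\infty$ we have
$\binom M\mu\sim d$ and $(\mu-1)(M-\mu)/M\to n-1$. This gives the first
limit.

For the second, let $M$ be minimal with $\binom M{\lfloor M/2\rfloor}>d$.
Then $\binom M{\lfloor M/2\rfloor}\leq2d$ and $M\sim\log_2d$. Let $\mu<M/2$
be maximal with $\binom M\mu\leq d$, and put $n=M-\mu+1$. Since
$\binom M{\mu+1}$ exceeds half of the middle binomial coefficient,
$\mu=M/2-O(\sqrt M)$. Hence
\[
d\geq\binom M\mu=\frac{\mu+1}{M-\mu}\binom M{\mu+1}\geq(1-o(1))d,
\]
and \eqref{full} gives $N\sim\frac14d\log_2d$.
\end{proof}

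\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{CS} A. Conca and J. Sidman, \emph{Generic initial ideals of points
and curves}, J. Symbolic Comput. \textbf{40} (2005); arXiv:math/0402418.

\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and
minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem{EP} Ph. Ellia and C. Peskine, \emph{Groupes de points de $\PP^2$:
caract\`ere et position uniforme}, Algebraic geometry (L'Aquila, 1988),
Lecture Notes in Math. 1417, Springer, 1990, 111--116.

\bibitem{Gi} D. Giaimo, \emph{On the Castelnuovo-Mumford regularity of
connected curves}, Trans. Amer. Math. Soc. \textbf{358} (2006), 267--284.

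\bibitem{Go} G. Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das
Hilbertpolynom eines graduierten Ringes}, Math. Z. \textbf{158} (1978),
61--70.

\bibitem{Gr1} M. Green, \emph{Restrictions of linear series to hyperplanes,
and some results of Macaulay and Gotzmann}, Algebraic curves and projective
geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989,
76--86.

\bibitem{Gr2} M. Green, \emph{Generic initial ideals}, Six lectures on
commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 119--186.

\bibitem{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of
Castelnuovo, and the equations defining space curves}, Invent. Math.
\textbf{72} (1983), 491--506.

\bibitem{HK} J. I. Han and S. Kwak, \emph{Surface counterexamples to the
Eisenbud-Goto conjecture}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{Kw} S. Kwak, \emph{Generic projections, the equations defining
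projective varieties and Castelnuovo regularity}, Math. Z. \textbf{234}
(2000), 413--434.

\bibitem{La} R. Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth
surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The theory of
error-correcting codes}, North-Holland, 1977.

\bibitem{MDP} M. Martin-Deschamps and D. Perrin, \emph{Sur les bornes du
module de Rao}, C. R. Acad. Sci. Paris S\'er. I \textbf{317} (1993),
1159--1162.

\bibitem{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the
Eisenbud-Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31}
(2018), 473--496.

\bibitem{Na} U. Nagel, \emph{Non-degenerate curves with maximal
Hartshorne-Rao module}, Math. Z. \textbf{244} (2003); arXiv:math/0209280.

\bibitem{Ni} W. Niu, \emph{Castelnuovo-Mumford regularity bounds for
singular surfaces}, Math. Z. \textbf{280} (2015); arXiv:1306.6535.

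\bibitem{No} A. Noma, \emph{A bound on the Castelnuovo-Mumford regularity
for curves}, Math. Ann. \textbf{322} (2002), 69--74.

\bibitem{Pi} H. Pinkham, \emph{A Castelnuovo bound for smooth surfaces},
Invent. Math. \textbf{83} (1986), 321--332.

\end{thebibliography}
\end{document}
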